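\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\no}{\noindent}

\title{The quantum product of a flag manifold, via one quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of the theorem of Amarzaya and Guest \cite{Am-Gu} which
recovers the small quantum product of $G/B$, and so its $3$-point genus zero
Gromov-Witten invariants, from the D-module of the quantum Toda lattice. Here
$G$ is any complex semisimple Lie group, with Borel subgroup $B$. The theorem
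says that a certain gauge transformation $L_+$ of this D-module is polynomial,
that it can be found in finitely many steps, and that the product which it
defines on cohomology is the quantum product.

In \cite{Am-Gu}, following \cite{Gu}, $L_+$ comes from the Birkhoff
decomposition of a loop group, and is controlled by arranging a nonlinear
system of p.d.e.\ in triangular form. Iritani (\cite{Ir}, Theorem 3.9) obtains
its existence and uniqueness by factorizing a formal fundamental solution. To
identify the product, both approaches need Kim's theorem \cite{Ki} that the
Toda D-module is the quantum D-module of $G/B$. Mare (\cite{Ma}, Theorem 1.2)
combined Kim's argument with the triangular system of \cite{Am-Gu} to show that
the quantum product is characterized by flatness and a single quadratic
relation.

We go in the opposite direction. Our main point is that Mare's characterization
has a direct proof of a few lines, in which no D-module appears: the first
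discrepancy between two such products is a harmonic polynomial in
$e^{t_1},\dots,e^{t_r}$ without constant term, and so it is zero. As for $L_+$,
it is produced by repeated division with remainder. Thus we need neither Kim's
theorem (which becomes a corollary), nor the Birkhoff decomposition theorem,
nor the triangular system. We quote only the Borel-Chevalley description of
$H^\ast G/B$, the existence of the Toda operators which occur in the statement,
and the standard formal properties of the quantum product.

The theorem is stated in \S1. We construct $L_+$ in \S2 and identify the
product in \S3. The case $G=SL_3\C$ is worked out in \S4.

\section{The Toda D-module and its product}

Let $H=H^\ast(G/B;\C)$, $r=\operatorname{rank}G$ and $m=\dim_\C G/B$. Let
$b_1,\dots,b_r\in H^2$ be the classes of the fundamental weights, and let
$g_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$ be the Gram matrix of the
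simple coroots for a positive definite inner product invariant under the Weyl
group. We write $\C[b]$ for $\C[b_1,\dots,b_r]$, and similarly for other
variables. By \cite{Bo} and \cite{Ch}, the Weyl group invariants in $\C[b]$
form a polynomial algebra on homogeneous generators $R_1,\dots,R_r$, over which
$\C[b]$ is free, and
\[
H=\C[b]/(R_1,\dots,R_r).
\]
We may take $R_1=\sum g_{ij}b_ib_j$.

Put $q_i=e^{t_i}$ and $\pa_i=\pa/\pa t_i=q_i\,\pa/\pa q_i$. Let $D^h$ be the
algebra generated by $h\pa_1,\dots,h\pa_r$ over $\C[q,h]$. We assign degree $4$
to $q_i$, and degree $2$ to $b_i$, $h$ and $h\pa_i$. Since
$[h\pa_i,q_j]=\delta_{ij}hq_j$, setting $q=0$ or $h=0$ makes $D^h$ commutative,
and we then write $b_i$ in place of $h\pa_i$. The quantum Toda lattice of the
Langlands dual group consists of \emph{pairwise commuting homogeneous operators
$D_1,\dots,D_r\in D^h$ such that}
\[
D_k|_{q=0}=R_k,\qquad
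D_1=\sum_{i,j}g_{ij}\,h^2\pa_i\pa_j-\sum_i g_{ii}q_i .
\]
Their existence is a fact of Lie theory (\cite{Ko}; it is stated in this form
in \cite{Ki}, \S4, Lemma 2). With $\cR_k=D_k|_{h=0}$, we define
\[
M^h=D^h\big/\textstyle\sum_k D^hD_k,\qquad
\cA=M^h/hM^h=\C[b,q]/(\cR_1,\dots,\cR_r).
\]
The algebra $\cA$ is called $QH^\ast G/B$ in \cite{Am-Gu}, but we shall not
assume that it has anything to do with quantum cohomology. Classes in $M^h$ or
$\cA$ are written $[\ ]$, and classes in $H$ are written $[[\ ]]$ when it is
necessary to distinguish them.

Choose homogeneous $c_0,\dots,c_s\in\C[b]$ whose classes form a basis of $H$,
and put $P_j=c_j(h\pa_1,\dots,h\pa_r)$. The standard monomials used in
\cite{Am-Gu} are one such choice, and Schubert polynomials are another.

\begin{proposition}
$M^h$ is a free $\C[q,h]$-module with basis $[P_0],\dots,[P_s]$. Hence $\cA$ is
a free $\C[q]$-module with basis $[c_0],\dots,[c_s]$.
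\end{proposition}

\begin{proof}
The elements $P_jD_1^{a_1}\cdots D_r^{a_r}$ of the graded free
$\C[q,h]$-module $D^h$ are homogeneous, and at $q=h=0$ they give the basis
$c_jR_1^{a_1}\cdots R_r^{a_r}$ of $\C[b]$. By the graded Nakayama lemma they
are a basis of $D^h$. As the $D_k$ commute, those with $(a_1,\dots,a_r)\ne0$
span the left ideal $\sum_k D^hD_k$.
\end{proof}

Identify $M^h$ with $H[q,h]$ by $[P_j]\mapsto[[c_j]]$. Then $h\pa_i$ acts as
$h\pa_i+A_i$, where $A_i$ is a matrix over $\C[q,h]$, and

\no(A1) the operators $h\pa_i+A_i$ commute with each other,

\no(A2) $A_i$ has degree $2$ as an operator on $H[q,h]$,

\no(A3) $A_i|_{q=0}$ is cup product with $b_i$.

\no The last property holds because $D_k|_{q=0}=R_k$ and $P_j|_{q=0}=c_j$. The
matrix of multiplication by $[b_i]$ on $\cA$ is $\om_i=A_i|_{h=0}$, and the
connection form of \cite{Am-Gu} is $\Om^h=h^{-1}\sum A_i\,dt_i$.

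We look for a gauge transformation $L_+(q,h)$ such that
$L_+(h\pa_i+A_i)L_+^{-1}=h\pa_i+\hat\om_i$ with $\hat\om_i$ independent of $h$.
In other words, we wish to solve
\[
h\,\pa_iL_+ +\hat\om_i(q)\,L_+=L_+A_i\quad(1\le i\le r),
\qquad L_+|_{q=0}=I. \tag{$\ast\ast$}
\]

\begin{theorem}\label{gauge}
The system $(\ast\ast)$ has exactly one solution
$(L_+,\hat\om_1,\dots,\hat\om_r)$ in formal power series in $q,h$. It has the
following properties.

\no{\rm(1)} $L_+$ and $L_+^{-1}$ have degree $0$ and are polynomial in $q,h$.
The coefficient of $h^k$ in $L_+-I$ lowers cohomological degree by at least
$2k+4$. One obtains $L_+$ by $\lfloor m/2\rfloor$ steps of the recursion
\eqref{rec} below.

\no{\rm(2)} $\hat\om_i=Q_0\om_iQ_0^{-1}$, where $Q_0=L_+|_{h=0}$, and
$\pa_i\hat\om_j=\pa_j\hat\om_i$ for all $i,j$.

\no{\rm(3)} $L_+$ is the positive factor in a Birkhoff factorization
$L=L_-L_+$ of a solution of $L^{-1}dL=\Om^h$, and it is the only such factor
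which is regular at $q=0$ with value $I$.
\end{theorem}

In (3), $L_+$ is required to be holomorphic and invertible for $|h|<1$, and
$L_-$ for $1<|h|\le\infty$, with $L_-|_{h=\infty}=I$. The only role of (3) is
to confirm that our $L_+$ is the one in \cite{Am-Gu}.

Following \cite{Am-Gu}, put $\hat c_j=\sum_k(Q_0^{-1})_{kj}\,c_k$, and define a
$\C[q]$-linear isomorphism (the quantum evaluation map) and a product on $H[q]$
by
\[
\hat\delta:\cA\to H[q],\quad \hat\delta[\hat c_j]=[[c_j]];\qquad
x\circ y=\hat\delta\big(\hat\delta^{-1}(x)\,\hat\delta^{-1}(y)\big).
\]
The main theorem (\cite{Am-Gu}, Theorem 1.3) is:

\begin{theorem}\label{main}
The product $\circ$ is the small quantum product of $G/B$.
\end{theorem}

\section{The equation for $L_+$}

We shall solve the sum of the $r$ equations $(\ast\ast)$ order by order in $q$,
as in the classical Frobenius method, and then see that the individual
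equations follow. (For inductive constructions of such gauge transformations in
more general settings, see \cite{Ir} and \cite{Hi-Yu-Zh-Zh}.) Each step is a
division with remainder.

\begin{lemma}\label{division}
Let $N$ be a nilpotent endomorphism of a complex vector space $\mathcal V$, and
let $n\ge1$. Every $E\in\mathcal V[[h]]$ can be written uniquely as
$E=(nh+N)X+Y$ with $X\in\mathcal V[[h]]$ and $Y\in\mathcal V$. The quotient is
\[
X=\Big(\sum_{k\ge0}\frac{(-N)^k}{(nh)^{k+1}}\,E\Big)_{\ge0},
\]
where the subscript means that negative powers of $h$ are discarded.
\end{lemma}

\begin{proof}
The finite sum $T=\sum_k(-N)^k(nh)^{-k-1}$ is the inverse of $nh+N$. The
equation says $TE=X+TY$, and $TY$ contains only negative powers of $h$, so $X$
must be $(TE)_{\ge0}$. For this $X$ we have $E-(nh+N)X=(nh+N)(TE)_{<0}$. The
left hand side has no negative powers of $h$ and the right hand side has no
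positive powers, so both lie in $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
\emph{Step 1: the sum of the equations.} Put $\pa=\sum\pa_i$ and $A=\sum A_i$,
and let $\rho$ be cup product with $\sum b_i$. For a solution of $(\ast\ast)$,
the matrices $U=L_+$ and $V=\sum\hat\om_i$ satisfy
\begin{equation}\label{sum}
h\,\pa U+V(q)\,U=UA,\qquad U|_{q=0}=I.
\end{equation}
Let $X^{(n)}$ denote the sum of the terms of a series $X$ which involve
monomials $q^d$ with $|d|=\sum d_i=n$, so that $\pa X^{(n)}=nX^{(n)}$. By (A3),
equation \eqref{sum} says that $U^{(0)}=I$, $V^{(0)}=\rho$ and, for $n\ge1$,
\begin{equation}\label{rec}
(nh+\ad\rho)\,U^{(n)}+V^{(n)}
=A^{(n)}+\sum_{0<k<n}\big(U^{(k)}A^{(n-k)}-V^{(n-k)}U^{(k)}\big).
\end{equation}
Since $\rho$ is nilpotent, so is $\ad\rho$ on $\End H$. By Lemma
\ref{division}, \eqref{sum} has a unique solution: \emph{$U^{(n)}$ and
$V^{(n)}$ are the quotient and remainder of the right hand side of \eqref{rec}
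on division by $nh+\ad\rho$.} As $L_+$ determines the $\hat\om_i$, this proves
uniqueness for $(\ast\ast)$.

By (A2), the formula for the quotient, and induction, $U^{(n)}$ has degree $0$
and $V^{(n)}$ has degree $2$. So the coefficient of $q^dh^k$ in $U$ lowers
cohomological degree by $4|d|+2k$, and it vanishes unless $2|d|+k\le m$. Thus
$U$ is polynomial, and $U^{(n)}=0$ for $n>m/2$. Only terms with $|d|\ge1$ occur
in $U-I$, so $U-I$ is nilpotent and $U^{-1}$ is polynomial too. Therefore
$L_+=U$ has the properties in (1).

\emph{Step 2: the individual equations.} Define polynomial matrices $C_i(q,h)$
by $U(h\pa_i+A_i)U^{-1}=h\pa_i+C_i$. Then $C_i|_{q=0}=b_i$, and $\sum C_i=V$ by
\eqref{sum}. From (A1) we have
\begin{equation}\label{flat}
h(\pa_jC_i-\pa_iC_j)=[C_i,C_j],
\end{equation}
and summing over $j$ gives $h\,\pa C_i=h\,\pa_iV+[C_i,V]$. Suppose that the
leading term of $C_i$ as a polynomial in $h$ is $h^kY(q)$, with $k\ge1$. The
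coefficient of $h^{k+1}$ in the last equation gives $\pa Y=0$. Hence
$Y=Y|_{q=0}=0$, a contradiction. So $\hat\om_i=C_i$ is independent of $h$, and
$(\ast\ast)$ is solved. The two assertions in (2) are $(\ast\ast)$ at $h=0$ and
the coefficient of $h$ in \eqref{flat}.

\emph{Step 3: comparison with the Birkhoff factor.} Let
$\hat\om=\sum\hat\om_i\,dt_i$. By \eqref{flat}, the linear system
$dL_-=h^{-1}L_-\hat\om$, $L_-|_{t=0}=I$ has a solution on $\C^r$. It is
invertible, entire in $h^{-1}$, and equal to $I$ at $h=\infty$. By
$(\ast\ast)$, $L=L_-L_+$ satisfies $L^{-1}dL=\Om^h$. Conversely, as in
\cite{Gu}, any Birkhoff factorization of a solution $L$ gives
\[
L_-^{-1}dL_-=(L_+\Om^h-dL_+)L_+^{-1}.
\]
Only powers $h^k$ with $k\le-1$ occur on the left, and only those with $k\ge-1$
on the right. So a factor $L_+$ which is regular at $q=0$ with value $I$ solves
$(\ast\ast)$, and uniqueness applies.
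\end{proof}

\section{The quadratic relation}

\begin{definition}
A $\C[q]$-bilinear product $\circ$ on $H[q]$ is admissible if it is
commutative, associative and graded, has unit $1$, reduces to the cup product
at $q=0$, and satisfies
\begin{gather}
\pa_i(b_j\circ x)=\pa_j(b_i\circ x)\quad
\text{for all $x\in H$ and all $i,j$},\tag{$\ast$}\\
\sum_{i,j}g_{ij}\,b_i\circ b_j=\sum_i g_{ii}q_i.\tag{Q}
\end{gather}
\end{definition}

The next statement is Mare's \cite{Ma}. Our proof combines an induction on
degree, of the kind used in the reconstruction theorem of Kontsevich and Manin
\cite{Ko-Ma}, with the positivity of the Laplacian on the monomials $q^d$. Kim
uses the same positivity for solutions of the Toda equation in \cite{Ki}, \S4,
Lemma 1.

\begin{proposition}\label{unique}
There is at most one admissible product.
\end{proposition}

\begin{proof}
Let $\circ$ and $\star$ be admissible. We show that $b_i\circ y=b_i\star y$ for
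all $i$ and all homogeneous $y\in H$, by induction on $\deg y$. This is clear
in degree $0$. Assume it in degrees $\le2n$, take $x\in H^{2n}$, and put
\[
F_{ij}=b_i\circ(b_jx)-b_i\star(b_jx)\ \in H[q].
\]
The cup products $b_jx$ span $H^{2n+2}$, so it suffices to prove that
$F_{ij}=0$.

We have $b_j\circ x=b_j\star x=b_jx+z$, where $z$ is a $\C[q]$-linear
combination of classes of degree $<2n$. Since $b_i\circ z=b_i\star z$, it
follows that
\[
F_{ij}=b_i\circ b_j\circ x-b_i\star b_j\star x .
\]
The second expression for $F_{ij}$ gives $F_{ij}=F_{ji}$ and, by (Q),
$\sum g_{ij}F_{ij}=0$. The first gives $F_{ij}|_{q=0}=0$ and, by $(\ast)$,
$\pa_kF_{ij}=\pa_iF_{kj}$. Hence $\pa_k\pa_lF_{ij}$ is symmetric in all four
indices, and
\[
\sum_{k,l}g_{kl}\,\pa_k\pa_lF_{ij}=\pa_i\pa_j\sum_{k,l}g_{kl}F_{kl}=0 .
\]
The Laplacian on the left multiplies $q^d$ by $\sum g_{kl}d_kd_l$, which is
positive for $d\ne0$. So $F_{ij}=F_{ij}|_{q=0}=0$, and the induction is
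complete.

Finally, $b_1,\dots,b_r$ generate the $\C[q]$-algebra $(H[q],\circ)$, by the
graded Nakayama lemma. The operators $b_i\circ$ therefore determine the
product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{unique}, we have only to check that both products are
admissible.

Consider first the product $\circ$ of \S1. The matrix of $\hat\delta$ with
respect to the bases $[c_j]$ and $[[c_j]]$ is $Q_0$. Thus $\hat\delta$
preserves degree and reduces to the identity of $H$ at $q=0$. As $\deg q_i=4$,
this forces $\hat\delta[1]=1$ and $\hat\delta[b_i]=b_i$. Being transported from
$\cA$, the product $\circ$ is a commutative associative graded deformation of
the cup product with unit $1$, and the relation $\cR_1=0$ becomes (Q). The
matrix of $b_i\circ$ is $Q_0\om_iQ_0^{-1}$, so $(\ast)$ holds by Theorem
\ref{gauge}(2).

Now let $\star$ be the quantum product. It too is a commutative associative
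graded deformation of the cup product with unit $1$, and the divisor axiom says
that for $d\ne0$ the coefficient of $q^d$ in $b_j\star x$ is $d_j$ times a
class independent of $j$ (see \cite{Fu-Pa}). This gives $(\ast)$. For (Q) we
recall the standard computation from \cite{Ki}. For degree reasons
$b_i\star b_j-b_ib_j$ is a linear combination of $q_1,\dots,q_r$. By the
divisor axiom, the coefficient of $q_k$ is $\delta_{ik}\delta_{jk}$ times the
number of rational curves of class $\alpha_k^\vee$ through a general point. The
projection from $G/B$ to the quotient of $G$ by the $k$-th minimal parabolic
subgroup is a $\C P^1$-bundle whose fibres have this class. It contracts every
curve of this class, so these curves are just the fibres, and the number is
$1$. Hence $b_i\star b_j=b_ib_j+\delta_{ij}q_i$, and (Q) follows because
$R_1=0$ in $H$.
\end{proof}

Thus $\hat\om_i$ is the matrix of quantum multiplication by $b_i$, and the
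polynomial $\hat c_j$, evaluated with the quantum product, gives $[[c_j]]$. If
the $c_j$ represent the Schubert classes, the $\hat c_j$ are quantum Schubert
polynomials in the sense of \cite{Am-Gu}, \S4. We also recover the two theorems
of \cite{Ki}: $\hat\delta$ is an isomorphism from $\cA$ to the quantum
cohomology algebra, and $L_+$ is an isomorphism from $M^h$ to the quantum
D-module, that is, $H[q,h]$ with $h\pa_i$ acting as $h\pa_i+b_i\star$.

\no\emph{Remark.} It is mentioned in \cite{Am-Gu} that the method applies to
any Fano manifold $X$ whose cohomology is generated by $H^2$. In that situation
one takes $M^h$ to be the quantum D-module itself, over the semigroup ring of
effective curve classes, with basis $P_j\cdot1$. Steps 1 and 2 of \S2 remain
valid if $\rho$ is replaced by $c_1(TX)$, $|d|$ by $\langle c_1(TX),d\rangle$,
and $\pa$ by the derivation $q^d\mapsto\langle c_1(TX),d\rangle q^d$; only the
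numerical bounds change. The matrix with columns $P_j\cdot1\in H[q,h]$,
together with the matrices of $b_i\star$, solves $(\ast\ast)$ by the definition
of $A_i$. By uniqueness, the recursion again returns the quantum product.

\section{Example: $G=SL_3\C$}

Write $p_i=h\pa_i$. The Toda operators are
\[
D_1=p_1^2-p_1p_2+p_2^2-q_1-q_2,\qquad
D_2=p_1p_2^2-p_1^2p_2+q_1p_2-q_2p_1,
\]
and we take $P_0,\dots,P_5$ to be $1,\ p_2,\ p_1,\ p_2^2,\ p_1p_2,\ p_1p_2^2$.
Put $Z=p_1p_2-p_2^2+q_1+q_2$. The products $p_iP_j$ which are not already basis
elements reduce in $M^h$ as follows:
\begin{gather*}
p_1^2\equiv Z,\qquad
p_1^2p_2\equiv p_1p_2^2+q_1p_2-q_2p_1,\qquad
p_1^2p_2^2\equiv q_2Z+q_1p_2^2,\\
p_2^3\equiv q_2(p_1+p_2)+hq_2,\qquad
p_1p_2^3\equiv q_2(Z+p_1p_2)+hq_2p_1 .
\end{gather*}
So $A=A|_{h=0}+h\theta$ with $\theta=q_2(e_{03}+e_{25})$, where the $e_{kj}$
are the matrix units. Since $m=3$, a single division is needed, that of
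$A^{(1)}$ by $h+\ad\rho$, and its quotient is $\theta$. Hence
$L_+=Q_0=I+\theta$ and $Q_0^{-1}=I-\theta$. The only basis polynomials which
change are
\[
\hat c_3=b_2^2-q_2,\qquad \hat c_5=b_1b_2^2-q_2b_1,
\]
and Theorem \ref{main} gives
\[
b_2\star b_2=b_2^2+q_2,\qquad b_1\star b_2=b_1b_2,\qquad
b_1\star b_2\star b_2=b_1b_2^2+q_2b_1 .
\]
These are the products found in \S3 of \cite{Am-Gu}.

\end{document}
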